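\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}

\begin{document}

\title{A contraction proof of global well-posedness of the viscous surface wave equations without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
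\maketitle

\begin{abstract}
We give a short, self-contained proof of Gui's global well-posedness theorem for gravity-driven viscous surface waves in an infinite slab, in Lagrangian coordinates and without surface tension. A single weight, depending on time and on the horizontal frequency, measures both the boundedness of the high-order energy and the decay of the low-order energy. With this weight the linear estimate follows from one differential inequality at each frequency, the nonlinear estimate follows from a Banach algebra property, and the global solution is the fixed point of a contraction. The hypotheses are those of Gui's theorem, and the time weight on the dissipation is slightly improved.
\end{abstract}

\section{Introduction}

\subsection{Formulation in Eulerian Coordinates}

A layer of incompressible fluid with viscosity $\nu>0$ fills a region $\Omega(t)\subset\R^3$ between a rigid bottom $\Sigma_B$ and a free surface $\Sigma_F(t)$. Gravity has unit strength and acts in the negative $y_1$ direction. The velocity $u$ and the deviation $p$ of the pressure from its hydrostatic value satisfy
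\begin{equation}\label{euler}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p-\nu\Delta u=0,\qquad \nabla\cdot u=0&\text{in }\Omega(t),\\
(p-y_1)\,n(t)=\nu\,\D(u)\,n(t)&\text{on }\Sigma_F(t),\\
u=0&\text{on }\Sigma_B,
\end{cases}
\end{equation}
and $\Sigma_F(t)$ moves with the fluid. Here $\D(u)=\nabla u+(\nabla u)^T$ and $n(t)$ is the outer normal. We study small perturbations of the fluid at rest in the slab
\[
\Omega=\{(x_1,x_h):-b<x_1<0,\ x_h\in\R^2\},\qquad \Sigma_0=\{x_1=0\},\qquad \Sigma_b=\{x_1=-b\}.
\]

\subsection{Known results}

The local theory in Lagrangian coordinates goes back to Solonnikov \cite{Sol} for a bounded mass of fluid and to Beale \cite{Beale81} for a layer. With surface tension, Beale \cite{Beale84} constructed small global solutions, and Beale and Nishida \cite{BN} found their decay rate.

Without surface tension, the top derivatives of the free surface may grow in time. After earlier work of Sylvester \cite{Syl} and of Tani and Tanaka \cite{TT}, Guo and Tice \cite{GT} proved global existence and decay by a two-tier energy method, in which the decay of a low-order energy compensates for this growth. They assume that the data lie in a negative Sobolev space. Wang \cite{Wang} removed this assumption. Both works flatten the surface, and both require high regularity and compatibility conditions on the time derivatives of the data.

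Gui \cite{Gui} obtained a global theorem in Lagrangian coordinates which needs only one normal derivative of the initial velocity and none of these compatibility conditions. His proof introduces four good unknowns, performs separate energy and Stokes estimates at several levels of horizontal regularity, and closes a two-tier continuation argument. It starts from a local existence theorem stated without proof. A local theory of this kind was later worked out by Gui and Li \cite{GL}. We know of no other proof of the global theorem for this class of data.

\subsection{Our goal and ideas}

Our goal is to prove Gui's global theorem \cite[Theorem 3.3]{Gui} by one application of the contraction principle on $[0,\infty)$. There are three ingredients.

First, we merge the two tiers into one weight $M(t,k)$, where $k$ is the horizontal frequency. The coefficients of the Lagrangian system are measured with a second weight $Z(t,k)$, which allows their top derivatives to grow like $t^{1/2}$. They form a Banach algebra, and $\|Bu\|_M\ls\|B\|_Z\|u\|_M$ uniformly in time. Hence the nonlinear terms never have to be expanded. We need only one structural fact about them, namely that each term of the error in the divergence contains a horizontal derivative.

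Second, at a fixed frequency the errors in the divergence and in the tangential stress are removed by two ordinary differential equations in $x_1$. The resulting operator does not involve time and is bounded from $H^{-1}$ to $L^2$. This makes the good unknowns unnecessary.

Third, the remaining linear problem has an energy which is dissipated at the rate $|k|^2(1+|k|^2)^{-3/2}$. Up to equivalence, $M$ grows more slowly than this. So boundedness and decay come from the same inequality.

Several of these tools are borrowed. The norms and the two-tier idea are from \cite{Gui,GT}. Homogenizing the constraints before iterating is the scheme of \cite{Beale81}, carried out locally in time at this regularity in \cite{GL} with different lifting operators. Global contraction arguments in Lagrangian coordinates appear in Danchin and Mucha \cite{DM} and, for a layer without gravity, in Saito \cite{Saito}. The dissipation rate above was established for the unforced linear problem by Tice and Zbarsky \cite{TZ}, and our Lemmas \ref{lem-energy} and \ref{lem-stokes} are a forced, maximal regularity version of their estimate. Energy methods in Fourier space and time-frequency weights are familiar from relaxation systems and kinetic theory; see \cite{UDK,Strain}. What we add is the pair $(M,Z)$ and the explicit lifting, which allow these tools to close the problem globally in one step.

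\subsection{Plan of the paper}

Section \ref{s-form} gives the Lagrangian system and Section \ref{s-main} states the theorem. Section \ref{s-prelim} contains the product laws and the nonlinear estimate. The linear problem is treated at a fixed frequency in Section \ref{s-freq} and solved in Section \ref{s-total}. The theorem is proved in Section \ref{s-proof}. The only outside results used are Sobolev's embedding, Korn's inequality and the basic theory of evolution equations with a self-adjoint generator.

\subsection{Notations}

We write $v=(v^1,v^h)$, $\nabla_h=(\p_2,\p_3)$, $\jt=1+t$ and $K=(1+|k|^2)^{1/2}$. Constants in $\ls$ and $\sim$ depend only on $\nu$, $b$ and the exponents $N,\lambda,\sigma$ of Theorem \ref{main}. A weight $m(k)$ is identified with the corresponding horizontal Fourier multiplier, and
\[
\|u\|_m=\|mu\|_{L^2(\R^2)},\qquad \|u\|_{m,j}=\|mu\|_{H^j(\Omega)}\quad(j=-1,0,1,2).
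\]
Throughout, $H^{-1}(\Omega)$ is the dual of $\{\phi\in H^1(\Omega):\phi|_{\Sigma_0}=0\}$. Horizontal Fourier transforms are taken to be locally integrable. Since our weights vanish at $k=0$ to order less than one, the weighted spaces are complete.

\section{Formulation in Lagrangian Coordinates}\label{s-form}

\subsection{The system on the fixed domain}

Let $\eta=x+\xi(t,x)$ be the position of the particle with label $x\in\Omega$, and set $v=u\circ\eta$, $q=p\circ\eta$. Put
\[
J=\det D\eta,\qquad \A=(D\eta)^{-T},\qquad \mathcal N=J\A e_1,\qquad \nabla_\A=\A\nabla,\qquad \D_\A(v)=\nabla_\A v+(\nabla_\A v)^T,
\]
and let $\zeta=\xi^1|_{\Sigma_0}$ be the height of the surface. Then \eqref{euler} becomes
\begin{equation}\label{lag}
\begin{cases}
\p_t\xi=v,\quad \p_tv+\nabla_\A q-\nu\nabla_\A\cdot\D_\A(v)=0,\quad \nabla_\A\cdot v=0&\text{in }\Omega,\\
(q-\zeta)\mathcal N=\nu\,\D_\A(v)\mathcal N&\text{on }\Sigma_0,\\
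v=0&\text{on }\Sigma_b,\\
(\xi,v)|_{t=0}=(\xi_0,v_0).
\end{cases}
\end{equation}

\subsection{Linearized form of the system}

Suppose that $\nabla\xi$ is small, and let $\mathbf n=\mathcal N/\mathcal N^1$. Together with $\p_t\xi=v$, the equations \eqref{lag} are equivalent to
\begin{equation}\label{lin}
\begin{cases}
\p_tv-\nu\nabla\cdot\D(v)+\nabla q=f,\qquad \nabla\cdot v=g&\text{in }\Omega,\\
(q-\zeta)e_1-\nu\,\D(v)e_1=G,\qquad \p_t\zeta=v^1&\text{on }\Sigma_0,\\
v=0&\text{on }\Sigma_b,
\end{cases}
\end{equation}
where $f$, $g$ and $G$ are defined in all of $\Omega$ by
\begin{equation}\label{fgG}
\begin{split}
f&=\nu\big(\nabla_\A\cdot\D_\A(v)-\nabla\cdot\D(v)\big)+(\mathbb I-\A)\nabla q,\qquad\quad g=\nabla\cdot v-J\nabla_\A\cdot v,\\
G&=\nu\big(\D_\A(v)\mathbf n-\D(v)e_1-(e_1\cdot\D_\A(v)\mathbf n)(\mathbf n-e_1)\big).
\end{split}
\end{equation}
Indeed, the first component of either stress condition is $q-\zeta=\nu\,e_1\cdot\D_\A(v)\mathbf n$, and given this identity the two conditions coincide.

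We use only the following two properties of \eqref{fgG}. The letters $B,B'$ stand for functions of $\nabla\xi$ which are analytic near $0$ and vanish at $0$.
\begin{itemize}
\item[(S1)] Both $g$ and $G$ are finite sums of terms $B\nabla v$, and $f$ is a finite sum of terms $B\nabla q$, $B\nabla^2v$, $\nabla(B\nabla v)$ and $B\nabla(B'\nabla v)$.
\item[(S2)] The function $g$ is a sum of quadratic and cubic monomials in the entries of $\nabla\xi$ and $\nabla v$. Each monomial is linear in $\nabla v$ and has at least one factor which is a horizontal derivative.
\end{itemize}
Property (S1) is clear. For (S2), note that $J\nabla_\A\cdot v=\frac{d}{ds}\det(\mathbb I+D\xi+sDv)|_{s=0}$. In each monomial of a determinant the factors come from different columns, and only the first column contains $\p_1$.

\section{Main result}\label{s-main}

\subsection{Energy and dissipation}

Fix $\lambda,\sigma\in(0,1)$. For $n\ge3$ set
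\[
m_n=|k|^{-\lambda}K^{n-1+\lambda}\sim|k|^{-\lambda}+|k|^{n-1},\qquad
\dot m_n=|k|^{\sigma}K^{n-1-\sigma}\sim|k|^{\sigma}+|k|^{n-1}.
\]
To any weight $m$ we associate
\[
\cE[m]=\|v\|_{m,1}^2+\|K\zeta\|_m^2,\qquad
\cD[m]=\|v\|_{m,2}^2+\|(\p_tv,\nabla q)\|_{m,0}^2+\big\||k|K^{-1/2}\zeta\big\|_m^2 .
\]
The functionals in the theorem are
\begin{gather*}
\cE_n=\cE[m_n],\qquad \cD_n=\cD[m_n],\qquad \dot\cE_n=\cE[\dot m_n],\qquad \dot\cD_n=\cD[\dot m_n],\\
E_n=\cE_n+\|\xi\|_{\dot m_n,2}^2+\|\p_1\xi^1\|_{|k|^{\sigma-1},1}^2 .
\end{gather*}
The space $\fF_n$ consists of the pairs $(\xi,v)$ with $E_n<\infty$, and its norm is $E_n^{1/2}$.

\begin{rmk}
In \cite[Section 3.1]{Gui}, where $\sigma$ is called $\sigma_0$, these functionals are written as sums over the horizontal derivatives of orders $-\lambda$, $\sigma$, $1,2,\dots$. By Plancherel's theorem and Poincar\'e's inequality for $v$, the quantities $\cE_n$, $\dot\cE_n$, $\dot\cD_n$ and $E_n$ defined there are equivalent to ours. The quantity $\cD_n$ defined there is bounded by a constant times ours.
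\end{rmk}

\subsection{Main theorem}

By a \emph{solution} of \eqref{lag} on $[0,T]$ we mean one for which $J>0$, $\xi=\xi_0+\int_0^tv$, and
\begin{equation}\label{class}
K^2v\in C([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\qquad K^2q\in L^2(0,T;H^1(\Omega)).
\end{equation}
This class contains the uniqueness classes of \cite[Theorem 3.1]{Gui}.

\begin{thm}[Global well-posedness]\label{main}
Let $N\ge3$ be an integer, let $\lambda,\sigma\in(0,1)$ satisfy $1-\lambda<\sigma\le1-\lambda/2$, and put $\gamma=\lambda+\sigma$. There is $\epsilon_0>0$ with the following property. If $(\xi_0,v_0)\in\fF_{N+1}$ satisfies
\[
v_0|_{\Sigma_b}=0,\qquad \nabla_{J_0\A_0}\cdot v_0=0,\qquad E_{N+1}(0)\le\epsilon_0,
\]
then \eqref{lag} has a global solution, which is unique on every interval $[0,T]$. Moreover $(\xi,v)\in C([0,\infty);\fF_{N+1})$, and
\begin{gather}
\sup_{t\ge0}\big(\cE_{N+1}+\jt^{\gamma}\dot\cE_N\big)+\int_0^\infty\big(\cD_{N+1}+\jt^{\gamma}\dot\cD_N\big)\,dt\ls\cE_{N+1}(0),\label{main1}\\
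E_N(t)\ls E_N(0)+\cE_{N+1}(0),\qquad E_{N+1}(t)\ls E_{N+1}(0)+\jt\,\cE_{N+1}(0).\label{main2}
\end{gather}
Any two of these solutions satisfy
\begin{equation}\label{main3}
\|(\xi-\xi',v-v')(t)\|_{\fF_{N+1}}\ls\jt^{1/2}\|(\xi_0-\xi_0',v_0-v_0')\|_{\fF_{N+1}} .
\end{equation}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 3.3]{Gui}, where the weight on $\dot\cD_N$ is $\jt^{(1+\gamma)/2}\le\jt^\gamma$. The term printed there as $\cE_{\ell,N+1}(0)$ is $\cE_{N+1}(0)$ in the proof given there, and we read it that way. Since $\|\nabla\xi\|_{L^\infty}^2\ls E_N$ is small and $\Omega$ is convex, $\eta(t,\cdot)$ is a diffeomorphism onto its image. So the theorem also yields a global solution of \eqref{euler}.
\end{rmk}

The hypotheses on the exponents will be used in the form
\begin{equation}\label{exp}
1<\gamma<2,\qquad \sigma\le2-\gamma .
\end{equation}

\section{Preliminary estimates}\label{s-prelim}

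\subsection{Weights and spaces}

Existence and all the bounds are proved in the \emph{global setting}
\[
I=[0,\infty),\qquad M=m_{N+1}+\jt^{\gamma/2}\dot m_N,\qquad Z=\dot m_N+\jt^{-1/2}\dot m_{N+1},
\]
in which we also put
\[
[g]^2=\int_0^\infty\jt^\gamma\|g\|_{|k|^{-\lambda},1}^2\,dt .
\]
Uniqueness in the class \eqref{class} uses the same arguments in the \emph{local setting}
\[
I=[0,T],\quad T\le1,\qquad M=K^2,\qquad Z=\dot m_3,\qquad [g]=0 .
\]
The results of Sections \ref{s-prelim}--\ref{s-total} hold in both settings, with constants independent of $T$. In both we have $Z\ls M$, and on bounded time intervals the weights are equivalent to their initial values $M_0$ and $Z_0$. In the global setting $M_0\sim m_{N+1}$ and $Z_0\sim\dot m_{N+1}$.

We define Banach spaces $Y$, $X^0$, $X^1$ and $\fA$ by the norms
\begin{gather*}
\|f\|_Y^2=\int_I\|f\|_{M,0}^2\,dt,\qquad
\|u\|_{X^j}^2=\sup_I\|u\|_{M,j}^2+\int_I\big(\|u\|_{M,j+1}^2+\|\p_tu\|_{M,j-1}^2\big)\,dt,\\
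\|B\|_\fA=\sup_I\big(\|B\|_{Z,1}+\|\p_tB\|_{Z,0}\big).
\end{gather*}
We require $M_0u\in C(I;H^j)$ for $u\in X^j$ and $Z_0B\in C(I;H^1)\cap C^1(I;L^2)$ for $B\in\fA$. Elements of $X^1$ are required to vanish on $\Sigma_b$. The right-hand sides of \eqref{lin} are measured by
\[
\|(f,g,G)\|_*=\|f\|_Y+\|(g,G)\|_{X^0}+[g].
\]

\subsection{Product laws}

\begin{lem}\label{lem-prod2}
For functions on $\R^2$ we have, uniformly in $t$,
\begin{align}
\|Bu\|_{\dot H^{-\lambda}}&\ls\|B\|_{\dot H^\sigma}\|u\|_{\dot H^{1-\gamma}},\label{neg}\\
\|Bu\|_{m}&\ls\|B\|_{z}\|u\|_{m}\qquad\text{for }(z,m)=(\dot m_N,\dot m_N),\ (Z,Z),\ (Z,M).\label{alg}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{neg} is a case of the usual product law \cite[Chapter 2]{BCD}; here is a direct proof. By duality it suffices to bound $\|B\phi\|_{\dot H^{\gamma-1}}$ by $\|B\|_{\dot H^\sigma}\|\phi\|_{\dot H^\lambda}$, and we may assume $\hat B,\hat\phi\ge0$. Since $|k|^{\gamma-1}\le|l|^{\gamma-1}+|k-l|^{\gamma-1}$,
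\[
\|B\phi\|_{\dot H^{\gamma-1}}\le\big\|(|\nabla_h|^{\gamma-1}B)\,\phi\big\|_{L^2}+\big\|B\,|\nabla_h|^{\gamma-1}\phi\big\|_{L^2}.
\]
For $0<s<1$, the embedding $\dot H^s(\R^2)\subset L^{2/(1-s)}$ and H\"older's inequality give $\|\phi_1\phi_2\|_{L^2}\ls\|\phi_1\|_{\dot H^{1-s}}\|\phi_2\|_{\dot H^s}$. Use $s=\lambda$ in the first term and $s=1-\sigma$ in the second.

Next, $\|\hat u\|_{L^1}\ls\|u\|_{\dot m_3}$ because $1/\dot m_3\in L^2(\R^2)$. Young's inequality and $|k|^s\ls|l|^s+|k-l|^s$, with $s=\sigma$ and $s=n-1$, therefore give
\begin{equation}\label{tame}
\|Bu\|_{\dot m_n}\ls\|B\|_{\dot m_3}\|u\|_{\dot m_n}+\|B\|_{\dot m_n}\|u\|_{\dot m_3}\qquad(n\ge3).
\end{equation}
This proves \eqref{alg} for the first two pairs. For the third pair in the local setting, add the bound $\|Bu\|_{L^2}\ls\|\hat B\|_{L^1}\|u\|_{L^2}$. In the global setting,
\[
M\sim|k|^{-\lambda}+\jt^{\gamma/2}\dot m_N+\dot m_{N+1}.
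\]
The first summand is handled by \eqref{neg}, since $|k|^\sigma\le Z$ and $|k|^{1-\gamma}\le M$. The other two are handled by \eqref{tame} and
\[
\|B\|_{\dot m_{N+1}}\|u\|_{\dot m_3}\le\jt^{1/2}\|B\|_Z\,\jt^{-\gamma/2}\|u\|_M\le\|B\|_Z\|u\|_M . \qedhere
\]
\end{proof}

\begin{lem}\label{lem-prod3}
For functions on $\Omega$ and the pairs $(z,m)$ in \eqref{alg},
\begin{align}
\|Bu\|_{m,j}&\ls\|B\|_{z,1}\|u\|_{m,j}\quad(j=0,1),\qquad \|Bu\|_{m,0}\ls\|B\|_{z,0}\|u\|_{m,1},\label{p1}\\
\|B\nabla_hu\|_{|k|^{-\lambda},1}&\ls\|B\|_{\dot m_N,1}\|u\|_{\dot m_N,1}.\label{p2}
\end{align}
Moreover,
\begin{equation}\label{p3}
\|BB'\|_\fA\ls\|B\|_\fA\|B'\|_\fA,\qquad \|Bf\|_Y\ls\|B\|_\fA\|f\|_Y,\qquad \|B\nabla v\|_{X^0}\ls\|B\|_\fA\|v\|_{X^1}.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-prod2} for each $x_1$, and use the Leibniz rule and $\sup_{x_1}\|u\|_m\ls\|u\|_{m,1}$. This gives \eqref{p1}. It also gives \eqref{p2}, because $\|\nabla_hu\|_{\dot H^{1-\gamma}}\le\|u\|_{\dot m_N}$ by the condition $\sigma\le2-\gamma$.

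Everything in \eqref{p3} follows from \eqref{p1}, except for the bound on
\[
\p_t(B\p_iv)=\p_tB\,\p_iv+B\,\p_i\p_tv .
\]
Here $\|\p_tB\,\p_iv\|_{M,0}\ls\|B\|_\fA\|v\|_{M,2}$ by \eqref{p1}. After mollifying $v$ in time, we may assume that $u=\p_tv$ has $\|u\|_{M,1}<\infty$ and vanishes on $\Sigma_b$. If $\phi\in H^1(\Omega)$ vanishes on $\Sigma_0$, there are no boundary terms in
\[
\int_\Omega M(B\p_iu)\,\phi=-\int_\Omega M(Bu)\,\p_i\phi-\int_\Omega M(u\,\p_iB)\,\phi .
\]
The last integral is at most $C\int_{-b}^0\|\p_iB\|_Z\|u\|_M\,dx_1\cdot\sup_{x_1}\|\phi\|_{L^2(\R^2)}$. Hence $\|B\p_iu\|_{M,-1}\ls\|B\|_{Z,1}\|u\|_{M,0}$, which is the required bound.
\end{proof}

\subsection{The nonlinear terms}

Given $\xi_0$ and $U=(v,Q)\in X^1\times Y$, put $\xi=\xi_0+\int_0^tv$. Let $\cF(\xi_0,U)=(f,g,G)$ be given by \eqref{fgG}, with $Q$ in place of $\nabla q$. We write $\|U\|=\|v\|_{X^1}+\|Q\|_Y$.

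\begin{lem}\label{lem-nonlin}
If $\rho$ is small and $\|\xi_0\|_{Z_0,2}$, $\|\xi_0'\|_{Z_0,2}$, $\|U\|$, $\|U'\|$ are all at most $\rho$, then
\[
\|\cF(\xi_0,U)-\cF(\xi_0',U')\|_*\ls\rho\,\big(\|\xi_0-\xi_0'\|_{Z_0,2}+\|U-U'\|\big).
\]
In particular $\|\cF(\xi_0,U)\|_*\ls\rho\|U\|$, since $\cF(\xi_0,0)=0$.
\end{lem}

\begin{proof}
In the global setting, the Cauchy--Schwarz inequality and $\gamma>1$ give
\begin{equation}\label{intv}
\int_0^\infty\|v\|_{\dot m_N,2}\,dt\ls\|v\|_{X^1},\qquad \int_0^t\|v\|_{\dot m_{N+1},2}\,ds\ls t^{1/2}\|v\|_{X^1}.
\end{equation}
In the local setting, $\int_I\|v\|_{Z,2}\,dt\ls\|v\|_{X^1}$. As $\p_t\nabla\xi=\nabla v$ and $Z\ls M$, in both settings
\begin{equation}\label{xi}
\sup_I\|\xi\|_{Z,2}+\|\nabla\xi\|_\fA\ls\|\xi_0\|_{Z_0,2}+\|v\|_{X^1}.
\end{equation}
By \eqref{p3}, $\fA\subset L^\infty$ is a Banach algebra. Summing power series, we see that each coefficient $B$ in (S1) is a Lipschitz function of $\nabla\xi$ from a small ball of $\fA$ into $\fA$, and vanishes at $0$. The terms in (S1) are multilinear in these coefficients and $U$. So \eqref{p3} and \eqref{xi} give the claim for the norms $\|f\|_Y$ and $\|(g,G)\|_{X^0}$.

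It remains to treat $[g]$ in the global setting. Apply \eqref{p2} to a monomial in (S2), taking its horizontal derivative as $\nabla_hu$ and the product of the other factors as $B$. By \eqref{p1}, the norm $\|\cdot\|_{|k|^{-\lambda},1}$ of the monomial is at most
\[
C\|\xi\|_{\dot m_N,2}^{\,i}\,\|v\|_{\dot m_N,2},\qquad i=1\text{ or }2 .
\]
The first factor is controlled by \eqref{xi}, and $\int_0^\infty\jt^\gamma\|v\|^2_{\dot m_N,2}\,dt\ls\|v\|_{X^1}^2$. The monomials are multilinear, so differences are bounded in the same way.
\end{proof}

\section{Estimates at a fixed frequency}\label{s-freq}

We now regard \eqref{lin} as a linear problem with given $(f,g,G)$. A \emph{strong solution} is one with $v\in L^2H^2\cap H^1L^2$, $q\in L^2H^1$ and $\zeta\in H^1L^2$ on bounded time intervals.

Take the horizontal Fourier transform, drop the hats, and fix $k\ne0$, so that $\nabla=(\p_1,ik)$. Let $(\cdot,\cdot)$ be the inner product of $L^2(-b,0)$, and set
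\[
|u|_j^2=\sum_{l=0}^jK^{2(j-l)}\|\p_1^lu\|_{L^2(-b,0)}^2,\qquad
|u|_{-1}=\sup\{|(u,\phi)|:|\phi|_1\le1,\ \phi(0)=0\}.
\]
Then $\|u\|_{m,j}^2\sim\int m^2|u|_j^2\,dk$. Uniformly in $k$ we have
\begin{equation}\label{basic}
K|u|_j\le|u|_{j+1},\qquad |u(0)|\ls K^{-1/2}|u|_1,\qquad |w|_1\ls|\D(w)|_0\quad\text{if }w(-b)=0 .
\end{equation}
The last bound follows from Korn's inequality $\|W\|_{H^1}\ls\|\D(W)\|_{L^2}$ for fields on the box $(-b,0)\times(0,1)^2$ which vanish on its bottom face \cite[Section 6.3]{Cia}, applied to $W=w(x_1)e^{ik\cdot x_h}$. Fix a smooth function $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $(-\infty,-b/2]$.

\subsection{Reduction to homogeneous constraints}

\begin{lem}\label{lem-lift}
For each $k\neq0$ there are linear operators $\cR$ and $\cL$ with
\[
|\cR g|_{j+1}\ls|g|_j,\qquad |\cL(g,G)|_{j+1}\ls|(g,G)|_j\qquad(j=-1,0,1).
\]
For $g,G\in L^2$, the fields $\cR g$ and $u=\cL(g,G)$ have divergence $g$ and vanish at $x_1=-b$, and $|u^1(0)|\ls K^{-1/2}|g|_0$. For $g,G\in H^1$ we also have $\nu(\p_1u^h+iku^1)=-G^h$ at $x_1=0$.
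\end{lem}

\begin{proof}
Define
\[
\psi(x_1)=\int_{-b}^{x_1}e^{-|k|(x_1-y)}g(y)\,dy,\qquad \cR g=\Big(\psi,\,-\frac{ik}{|k|}\psi\Big).
\]
Then $\nabla\cdot\cR g=\psi'+|k|\psi=g$ and $\psi(-b)=0$. The kernel has norm $\ls K^{-1}$ in $L^1(0,b)$, so $K|\psi|_0\ls|g|_0$. The equation for $\psi$ then gives $|\psi|_1\ls|g|_0$ and $|\psi|_2\ls|g|_1$. The adjoint of $g\mapsto\psi$ is the same operator with the endpoints exchanged. It maps $L^2$ into functions vanishing at $0$, with the same $H^1$ bound. Hence $|\psi|_0\ls|g|_{-1}$.

To correct the tangential stress of $u_*=\cR g$, solve the Dirichlet problem
\[
\Psi''-|k|^2\Psi=\Gamma:=-\nu^{-1}G^h-\p_1u_*^h-iku_*^1,\qquad \Psi(-b)=\Psi(0)=0,
\]
and set
\[
\cL(g,G)=u_*+\big(-ik\cdot\chi\Psi,\ \p_1(\chi\Psi)\big).
\]
The added field is solenoidal and vanishes near $-b$. At $x_1=0$ its vertical component is zero, and its tangential stress is $\nu\Psi''(0)=\nu\Gamma(0)$. This gives the boundary condition, and also $|u^1(0)|=|\psi(0)|\ls K^{-1/2}|g|_0$.

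Testing the Dirichlet problem with $\Psi$ and integrating by parts yields
\[
|\Psi|_1\ls|G|_{-1}+|u_*|_0\ls|(g,G)|_{-1}.
\]
For $j=0,1$, multiply this by $K^{j+1}$ and use the equation for $\Psi''$ together with $|\Gamma|_j\ls|(g,G)|_j$. We get $|\Psi|_{j+2}\ls|(g,G)|_j$, which completes the proof.
\end{proof}

Letting $k$ vary, we obtain operators on $\Omega$ which commute with $\p_t$ and with horizontal multipliers. Thus $u=\cL(g,G)$ satisfies $\|u\|_{X^1}\ls\|(g,G)\|_{X^0}$. The substitution
\begin{equation}\label{subst}
v=w+u,\qquad q=p+2\nu\p_1u^1+G^1
\end{equation}
turns \eqref{lin} into
\begin{equation}\label{red}
\begin{cases}
\p_tw-\nu\Delta w+\nabla p=F,\qquad\nabla\cdot w=0&\text{in }\Omega,\\
(p-\zeta)e_1=\nu\,\D(w)e_1,\qquad \p_t\zeta=w^1+r&\text{on }\Sigma_0,\\
w=0&\text{on }\Sigma_b,
\end{cases}
\end{equation}
where $F=f-\p_tu+\nu\nabla\cdot\D(u)-\nabla(2\nu\p_1u^1+G^1)$ and $r=u^1|_{\Sigma_0}$. These satisfy
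\begin{equation}\label{Fr}
\|F\|_Y\ls\|(f,g,G)\|_*,\qquad |r|\ls K^{-1/2}|g|_0\le K^{-3/2}|g|_1 .
\end{equation}
For almost every $k$, a strong solution of \eqref{red} satisfies
\begin{equation}\label{weak}
(\p_tw,\phi)+\frac\nu2(\D(w),\D(\phi))-(p,\nabla\cdot\phi)+\zeta\,\overline{\phi^1(0)}=(F,\phi)
\end{equation}
for all $\phi\in H^1(-b,0)$ with $\phi(-b)=0$.

\subsection{Energy estimates}

\begin{lem}\label{lem-energy}
There are a quadratic form $\fe\sim|w|_1^2+K^2|\zeta|^2$ and a constant $c>0$ such that strong solutions of \eqref{red} satisfy
\[
\p_t\fe+c\big(K^2|w|_1^2+|\p_tw|_0^2\big)\ls|F|_0^2+|r|^2+K^2|r||\zeta| .
\]
\end{lem}

\begin{proof}
Let $\tau=w^1(0)=-\int_{-b}^0ik\cdot w^h\,dx_1$, so that $|\tau|\ls K|w|_0\le|w|_1$. For a large constant $L$, put
\[
\fe=LK^2\big(|w|_0^2+|\zeta|^2\big)+\frac\nu2|\D(w)|_0^2+2\operatorname{Re}(\zeta\bar\tau).
\]
The stated equivalence follows from \eqref{basic}. Take $\phi=LK^2w+\p_tw$ in \eqref{weak}; this is justified by mollifying \eqref{red} in time. Using $\p_t\zeta=\tau+r$, we obtain
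\[
\p_t\fe+L\nu K^2|\D(w)|_0^2+2|\p_tw|_0^2
=2\operatorname{Re}\big\{(F,LK^2w+\p_tw)+LK^2r\bar\zeta+(\tau+r)\bar\tau\big\}.
\]
By Korn's inequality, the left side absorbs $|\tau|^2$ once $L$ is large. Since $K^2|w|_0\le K|w|_1$, Young's inequality finishes the proof.
\end{proof}

\subsection{Stokes estimates}

Define the dissipation at frequency $k$ by
\[
\fd=|w|_2^2+|\p_tw|_0^2+|\nabla p|_0^2+|k|^2K^{-1}|\zeta|^2 .
\]

\begin{lem}\label{lem-stokes}
Strong solutions of \eqref{red} satisfy $\fd\ls\Theta^2$, where $\Theta=|F|_0+|\p_tw|_0+K|w|_1$.
\end{lem}

\begin{proof}
By \eqref{weak} and \eqref{basic},
\[
\big|\zeta\,\overline{\phi^1(0)}-(p,\nabla\cdot\phi)\big|\ls\Theta K^{-1}|\phi|_1 .
\]
The field $\phi=\zeta\,\big(\chi(Kx_1),\,iKk|k|^{-2}\chi'(Kx_1)\big)$ is solenoidal, with $\phi^1(0)=\zeta$ and $|\phi|_1\ls K^{3/2}|k|^{-1}|\zeta|$. It gives $|k|K^{-1/2}|\zeta|\ls\Theta$. Next, the choice $\phi=\cR p$ gives $|p|_0\ls K^{-1}\Theta+K^{-1/2}|\zeta|$, and therefore $|k||p|_0\ls\Theta$.

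The remaining derivatives are read off from \eqref{red}. The divergence condition gives $\p_1^2w^1=-ik\cdot\p_1w^h$. The vertical momentum equation then bounds $\p_1p$, and the horizontal one bounds $\p_1^2w^h$.
\end{proof}

For $|k|\ge1$, \eqref{Fr} gives $K^2|r||\zeta|\ls|g|_1\fd^{1/2}$. Combining the last two lemmas, we conclude that for some $c_0>0$
\begin{equation}\label{key}
\p_t\fe+c_0\fd\ls|F|_0^2+|g|_1^2+\mathbf 1_{\{|k|\le1\}}|g|_0|\zeta|,\qquad\quad \fd\gtrsim|k|^2K^{-3}\fe .
\end{equation}

\section{Total energy estimates}\label{s-total}

\begin{prop}\label{prop-lin}
Suppose that $\|v_0\|_{M_0,1}$, $\|K\zeta_0\|_{M_0}$ and $\|(f,g,G)\|_*$ are finite, that $v_0|_{\Sigma_b}=0$, and that $\nabla\cdot v_0=g|_{t=0}$. Then \eqref{lin} has a unique strong solution on $I$ with initial value $(v_0,\zeta_0)$. It satisfies $v\in X^1$, $M_0K\zeta\in C(I;L^2)$, $M_0q\in L^2_{\rm loc}(I;H^1)$, and
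\begin{equation}\label{linest}
\sup_I\cE[M]+\int_I\cD[M]\,dt\ls\|v_0\|_{M_0,1}^2+\|K\zeta_0\|_{M_0}^2+\|(f,g,G)\|_*^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{subst} and \eqref{Fr} it is enough to treat \eqref{red}. Its initial velocity $w_0=v_0-u|_{t=0}$ is solenoidal and vanishes on $\Sigma_b$. In Steps 1 and 2, all functions have Fourier support in an annulus $1/\ell\le|k|\le\ell$.

\medskip
\noindent{\bf Step 1: the estimate.} Fix a finite $T'\in I$ and set
\begin{align*}
S^2&=\sup_{t\le T'}\int M^2\fe\,dk+\int_0^{T'}\!\!\int M^2\fd\,dk\,dt<\infty,\\
S_0^2&=\int M_0^2\,\fe|_{t=0}\,dk+\int_I\big(\|F\|_{M,0}^2+\|g\|_{M,1}^2\big)\,dt+[g]^2 .
\end{align*}
We claim that $S\ls S_0$, uniformly in $\ell$ and $T'$.

In the local setting put $\widetilde M=M$. In the global setting put
\[
\widetilde M^2=m_{N+1}^2(1+\delta\kappa t)^\gamma,\qquad
\kappa=\Big(\frac{\dot m_N}{m_{N+1}}\Big)^{2/\gamma}=|k|^2K^{-2-2/\gamma}.
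\]
For each fixed $\delta>0$ we have $\widetilde M\sim M$. Since $\gamma<2$, we have $\kappa\le|k|^2K^{-3}$. By the second part of \eqref{key}, we can therefore fix $\delta$ so small that
\[
(\p_t\widetilde M^2)\,\fe\le\gamma\delta\kappa\widetilde M^2\fe\le\tfrac12c_0\widetilde M^2\fd .
\]
Multiplying the first part of \eqref{key} by $\widetilde M^2$ and integrating, we get
\[
S^2\ls S_0^2+\int_0^{T'}\!\!\int_{|k|\le1}M^2|g|_0|\zeta|\,dk\,dt .
\]
In the local setting the last term is $\ls S_0S$, because $T'\le1$. In the global setting, $\sigma>1-\lambda$ implies that for $|k|\le1$
\[
M\ls\jt^{\gamma/2}|k|^{-\lambda}\big(\jt^{-\gamma/2}+|k|\big),\qquad
\big(\jt^{-\gamma}+|k|^2\big)|\zeta|^2\ls\jt^{-\gamma}\fe+\fd .
\]
We use the first inequality on one factor $M$ and apply the Cauchy--Schwarz inequality. As $\gamma>1$, the last term is at most
\[
C[g]\Big(\int_0^{T'}\!\!\int M^2\big(\jt^{-\gamma}\fe+\fd\big)\,dk\,dt\Big)^{1/2}\ls S_0S .
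\]
This proves the claim.

\medskip
\noindent{\bf Step 2: existence.} Let $V$ be the space of solenoidal $H^1$ fields which vanish on $\Sigma_b$ and have Fourier support in the annulus. Let $H$ be its closure in $L^2$, and $\Pi$ the orthogonal projection onto $H$. By Korn's inequality, the form $\frac\nu2\int_\Omega\D(w):\D(\phi)$ on $V$ defines a positive self-adjoint operator $\mathsf A$ on $H$. The trace $\mathsf Tw=w^1|_{\Sigma_0}=-\int_{-b}^0\nabla_h\cdot w^h\,dx_1$ is bounded from $H$ to $L^2(\R^2)$. Thus
\[
\p_tw+\mathsf Aw+\mathsf T^*\zeta=\Pi F,\qquad \p_t\zeta-\mathsf Tw=r
\]
is a bounded perturbation of the evolution equation for the nonnegative self-adjoint operator $\operatorname{diag}(\mathsf A,0)$. By the spectral theorem and Picard iteration, it has a solution with initial value $(w_0,\zeta_0)$ such that $w\in C(I;V)\cap H^1_{\rm loc}(I;H)$. This solution satisfies \eqref{weak}, integrated in $k$, for solenoidal $\phi$.

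Define $p\in L^2_{\rm loc}(I;L^2)$ by requiring the same identity for $\phi=\cR\omega$, for all $\omega\in L^2$. Since $\phi-\cR(\nabla\cdot\phi)$ is solenoidal, the identity then holds for every $\phi\in H^1$ vanishing on $\Sigma_b$. Horizontal derivatives are bounded operators on the annulus. So, as at the end of the proof of Lemma \ref{lem-stokes}, the equations give successively $\p_1^2w^1,\ \p_1p,\ \p_1^2w^h\in L^2_{\rm loc}(I;L^2)$. Integration by parts now yields the stress condition, and we have a strong solution.

\medskip
\noindent{\bf Step 3: general data.} Truncate the data to $1/\ell\le|k|\le\ell$ and solve by Step 2. The quantity $S_0^2$ is an integral in $k$. Hence, by Step 1 and dominated convergence, the solutions form a Cauchy sequence as $\ell\to\infty$ in the norm given by the left side of \eqref{linest}. The pressures converge as well, because their gradients and their traces $\zeta+2\nu\p_1w^1$ do. The limit has the stated properties. For uniqueness, apply Step 1 to the truncations of the difference of two strong solutions.
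\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

\noindent{\bf Existence.} We work in the global setting. Put $\zeta_0=\xi_0^1|_{\Sigma_0}$, and note that $\|\xi_0\|_{Z_0,2}\ls\epsilon_0^{1/2}$. Let $\rho$ be as in Lemma \ref{lem-nonlin}, and let $\epsilon_0$ be so small that $\|\xi_0\|_{Z_0,2}\le\rho$.

For $U\in X^1\times Y$ with $\|U\|\le\rho$, let $(f,g,G)=\cF(\xi_0,U)$. Solve \eqref{lin} by Proposition \ref{prop-lin}, with initial height $\zeta_0$ and initial velocity
\[
v_0+\cR\big(g|_{t=0}-\nabla\cdot v_0\big),
\]
which has the required divergence. Let $\Phi(U)$ be the pair formed by the velocity and the pressure gradient of this solution. The solution is linear in $(v_0,\zeta_0,f,g,G)$, so Proposition \ref{prop-lin} and Lemma \ref{lem-nonlin} give
\[
\|\Phi(U)\|\le C\cE_{N+1}(0)^{1/2}+C\rho\|U\|,\qquad \|\Phi(U)-\Phi(U')\|\le C\rho\|U-U'\| .
\]
Fix $\rho$ with $C\rho\le1/2$, and then take $\epsilon_0$ small. Then $\Phi$ is a contraction of the ball $\|U\|\le\rho$. Its fixed point $U=(v,\nabla q)$ satisfies
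\begin{equation}\label{Ubound}
\|U\|+\|\cF(\xi_0,U)\|_*\ls\cE_{N+1}(0)^{1/2}.
\end{equation}

We check the initial condition. With $B_0=\mathbb I-J_0\A_0$, we have $g|_{t=0}=B_0:Dv(0)$, while $\nabla\cdot v_0=B_0:Dv_0$ by hypothesis. Hence
\[
v(0)-v_0=\cR\big(B_0:D(v(0)-v_0)\big).
\]
By Lemma \ref{lem-lift} and \eqref{p1}, $\|v(0)-v_0\|_{M_0,1}\ls\epsilon_0^{1/2}\|v(0)-v_0\|_{M_0,1}$, so $v(0)=v_0$. Also $\zeta=\xi^1|_{\Sigma_0}$, since both sides have the same initial value and the same time derivative. By \eqref{xi}, $\nabla\xi$ is uniformly small. Therefore $(\xi,v,q)$ is a global solution of \eqref{lag}.

\medskip
\noindent{\bf The bounds.} Since $M^2\sim m_{N+1}^2+\jt^\gamma\dot m_N^2$, the estimate \eqref{main1} is exactly \eqref{linest} combined with \eqref{Ubound}.

For \eqref{main2}, the norms $\|\xi\|_{\dot m_N,2}$ and $\|\xi\|_{\dot m_{N+1},2}$ are bounded by \eqref{intv} and \eqref{Ubound}. For the last term of $E_n$, we use
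\[
\p_t\p_1\xi^1=g-\nabla_h\cdot v^h,\qquad |k|^{\sigma-1}\le|k|^{-\lambda}+\dot m_N .
\]
With the Cauchy--Schwarz inequality in time, these give
\begin{equation}\label{d1xi}
\int_0^\infty\|\p_t\p_1\xi^1\|_{|k|^{\sigma-1},1}\,dt
\ls\int_0^\infty\big(\|g\|_{|k|^{-\lambda},1}+\|(g,v)\|_{\dot m_N,1}\big)\,dt
\ls[g]+\|g\|_{X^0}+\|v\|_{X^1}.
\end{equation}
By \eqref{Ubound}, this proves \eqref{main2}. These time integrals, together with the continuity of $v$ and $\zeta$ from Proposition \ref{prop-lin}, also show that $(\xi,v)\in C([0,\infty);\fF_{N+1})$.

\medskip
\noindent{\bf Dependence on the data.} Let $\Delta_0$ be the distance in $\fF_{N+1}$ between two admissible data. Proposition \ref{prop-lin} and Lemma \ref{lem-nonlin}, applied to the difference of the solutions, give
\[
\|U-U'\|\le C\Delta_0+C\rho\|U-U'\| .
\]
Decreasing $\rho$ if necessary, we get $\|U-U'\|+\|\cF(\xi_0,U)-\cF(\xi_0',U')\|_*\ls\Delta_0$. Now \eqref{main3} follows from \eqref{linest}, \eqref{intv} and \eqref{d1xi} for the difference.

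\medskip
\noindent{\bf Uniqueness.} Let $(\xi',v',q')$ be any solution in the class \eqref{class} with the same data. Let $t_0$ be the largest time up to which it agrees with $(\xi,v,q)$, and suppose that it exists beyond $t_0$. By \eqref{main2},
\[
\|\xi(t_0)\|_{\dot m_3,2}+\|v(t_0)\|_{K^2,1}\ls\epsilon_0^{1/2},
\]
and by continuity the same bound holds for $(\xi',v')$ for a short time after $t_0$. On this interval, the momentum equation and \eqref{p1} give $K^2\p_tv'\in L^2L^2$.

Take $t_0$ as the origin of time and use the local setting. If $T$ is small, then $U=(v,\nabla q)$ and $U'=(v',\nabla q')$ both have norm $\ls\epsilon_0^{1/2}$. The difference of the two solutions is a strong solution of \eqref{lin} with zero initial values. Hence Proposition \ref{prop-lin} and Lemma \ref{lem-nonlin} give
\[
\|U-U'\|\ls\epsilon_0^{1/2}\|U-U'\| .
\]
Thus $U=U'$ on this interval, and then $q=q'$ by the stress condition. This contradicts the choice of $t_0$ and completes the proof. \qed

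\end{document}
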